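# Finite-time blowup for the three-dimensional Navier–Stokes equation with weak or no advection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller conjectured that the Navier–Stokes strain equation on $\mathbb R^3$ blows up in finite time when its advection term is removed. We prove this conjecture and find the asymptotic profile of the singularities we construct. Blowup persists when advection is restored with a small coefficient, and when $-\Delta$ is replaced by $(-\Delta)^\gamma$ with $\gamma$ arbitrarily large. The solutions are unforced, smooth, of finite energy, axisymmetric and swirl-free. In the same class, with ordinary viscosity, all solutions are global when the advection coefficient is at least one.

## 1. Introduction

For a divergence-free field $u$ on $\mathbb R^3$, let $S=\nabla_{sym}u$ and $\omega=\nabla\times u$. Let $P_{st}$ be the orthogonal projection onto $L^2_{st}=\{\nabla_{sym}u:u\in\dot H^1,\ \nabla\cdot u=0\}$, and let $P_{df}$ be the Leray projection. For $\gamma\ge1$ and $\lambda\in\mathbb R$, consider

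$$\partial_tS+(-\Delta)^\gamma S+P_{st}\Big(\lambda(u\cdot\nabla)S+S^2+\tfrac14\,\omega\otimes\omega\Big)=0.\tag{1}$$

We show in Lemma 4 that (1) is equivalent to

$$\partial_t\omega+(-\Delta)^\gamma\omega+P_{df}\big(\lambda(u\cdot\nabla)\omega-(\omega\cdot\nabla)u\big)=0.\tag{2}$$

The case $\gamma=\lambda=1$ is the Navier–Stokes equation. The enstrophy identity does not depend on $\lambda$.

The case $\gamma=1$, $\lambda=0$ is Miller's *Navier–Stokes strain equation without advection*, the case $\mu=1$ of his $\mu$-NS family. He conjectured [1, Conjecture 1.7] that it has a mild solution with $\|S(t)\|_{L^2}\to\infty$ in finite time. The underlying question is whether advection prevents singularities that dissipation alone cannot.

### Previous results

- Miller proved global regularity for $\mu=0$ [1] and blowup for $\mu=2/3$ [2]. Both models also alter the term $S^2+\frac14\omega\otimes\omega$.
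- Miller [3] proved blowup for (2) with $\lambda=0$ and no dissipation. The proof needs the vorticity to stay supported away from the symmetry axis and a symmetry plane, which viscosity does not allow. Constantin [4] had treated a related inviscid model.
- The regularizing role of advection was studied by Okamoto and Ohkitani [5] and by Hou and Lei [6]. Blowup for the inviscid Hou–Lei model, under suitable boundary conditions, is proved in [7].
- Blowup with weakened advection is known for one-dimensional models; see Elgindi and Jeong [8] and, recently, Hou, Qin and Wang [9].
- For $\lambda=1$, smooth solutions are global if $\gamma\ge5/4$ (Lions [10]). They are also global if $\gamma=1$ and the flow is axisymmetric and swirl-free (Ladyzhenskaya, Ukhovskii and Yudovich [11]).
- For $\gamma=\lambda=1$, blowup with smooth forcing has recently been constructed [12], and unforced blowup has been announced [13]. These works keep the full advection term, and we do not use them.

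I know of no earlier blowup result for the dissipative equation (1) with any $\lambda\neq1$.

### New results

A *smooth solution* on $[0,T)$ is one with $u\in C([0,T);H^k)$ for every $k$. Write $r=(x_1^2+x_2^2)^{1/2}$.

**Theorem 1.** Let $\gamma\ge1$, and let $m>n\ge2\gamma$ be integers. There are $\lambda_0,C>0$ with the following property. For $|\lambda|\le\lambda_0$, put

$$\kappa=\frac{1-3\lambda}2,\qquad\theta=\frac\lambda\kappa,\qquad a=\frac1{2m}-\theta,\qquad b=\frac1{2n}+2\theta,\qquad\delta=\frac1{10mn}.$$

Then (1) has a smooth, axisymmetric, swirl-free solution on a finite interval $[0,T)$ whose initial vorticity is a rational function of $x$. With $s=T-t$, it satisfies

$$\lim_{t\to T}s\,S(0,t)=\kappa^{-1}\operatorname{diag}(1,1,-2),\qquad\|\omega(t)\|_{L^\infty}\asymp s^{-1-(b-a)},$$

$$\|S(t)\|_{L^2}^2\ge C^{-1}s^{-2-b+4a}\longrightarrow\infty,$$

and

$$\sup_x\left|\,s\,\frac{u_r}{r}-\frac{\kappa^{-1}}{1+(r/s^a)^{2m}+(x_3/s^b)^{2n}}\right|\le C\big(|\lambda|+s^\delta\big).\tag{3}$$

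**Corollary 2.** Miller's conjecture is true.

Indeed, a smooth solution is a mild solution in the sense of [1]. For $\gamma=1$, $\lambda=0$ and $(m,n)=(3,2)$, Theorem 1 gives

$$\frac{u_r}r=\frac{2}{T-t+r^6+x_3^4}+o\Big(\frac1{T-t}\Big),\qquad\|S(t)\|_{L^2}^2\gtrsim(T-t)^{-19/12}.$$

**Theorem 3.** Let $\gamma=1$ and $\lambda\ge1$. Every divergence-free, axisymmetric, swirl-free $u_0\in\bigcap_kH^k$ gives a global smooth solution of (1).

Thus, within one class of three-dimensional viscous flows, changing only the strength of advection turns blowup into global regularity. For $\gamma\ge5/4$, Theorem 1 and Lions' theorem give this contrast with no symmetry restriction. No power of the Laplacian can replace advection.

We do not compute $\lambda_0$, and the range $\lambda_0<\lambda<1$ remains open. The usual energy identity fails for $\lambda\ne1$, and we make no blowup claim for $\lambda=1$.

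### Idea of the proof

The singularity is a pancake whose aspect ratio $s^{b-a}$ tends to zero. In that limit the Biot–Savart law becomes an integration in $x_3$. For $\lambda=0$, the quantity $v=u_r/r$ then solves $\partial_tv=v^2/2$. We choose a solution of this ODE so flat at its maximum that dissipation is of lower order.

The advection term and the correction to the Biot–Savart law each lose a derivative. We recover it by using analytic norms, in which the self-similar rescaling gains a derivative.

Flat profiles come from the theory of the semilinear heat equation [14], and anisotropic profiles are used in [15]. Analytic norms are classical for thin layers [16]. Treating weak advection as a perturbation follows [8], and the five-dimensional variables below are those of [6].

## 2. Reduction to a scalar equation

**Lemma 4.** For smooth solutions, (1) and (2) are equivalent.

*Proof.* Let $G_{ij}=\partial_ju_i$ and
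$$M=\partial_tG+(-\Delta)^\gamma G+\lambda(u\cdot\nabla)G+G^2.$$
Incompressibility gives $\partial_iG_{ij}=0$ and
$$\partial_i(G^2)_{ij}=\partial_i\big((u\cdot\nabla)G\big)_{ij}=\tfrac12\partial_j\operatorname{tr}G^2.$$
Hence $\int M_{ij}\partial_iU_j=0$ for every divergence-free $U\in\bigcap_kH^k$. Write $[c]x=c\times x$, and write the antisymmetric part of $M$ as $\frac12[c]$. The last identity then reads
$$\langle M_{sym},\nabla_{sym}U\rangle=\tfrac12\langle c,\nabla\times U\rangle.$$
By density, $P_{st}M_{sym}=0$ if and only if $P_{df}c=0$.

Now $G=S+\frac12[\omega]$ and $[\omega]^2=\omega\otimes\omega-|\omega|^2I$. Since $\operatorname{tr}S=0$, also $S[\omega]+[\omega]S=-[S\omega]$. Therefore
$$G^2=S^2+\tfrac14\omega\otimes\omega-\tfrac14|\omega|^2I-\tfrac12[S\omega].$$
Finally, $P_{st}$ annihilates multiples of $I$, and $S\omega=(\omega\cdot\nabla)u$. ∎

Let $\Omega,\Psi$ be smooth functions of $(Y,Z)\in\mathbb R^4\times\mathbb R$, radial in $Y$, with $-\Delta_5\Psi=\Omega$. Suppose that they and all their derivatives are $O(\langle Y\rangle^{-1})$, where $\langle Y\rangle=(1+|Y|^2)^{1/2}$. Put $V=\partial_ZΨ$. Evaluating at $(Y,Z)=(x_1,x_2,0,0,x_3)$, define

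$$u=(x_1V,\ x_2V,\ -2\Psi-r\partial_r\Psi),\qquad\omega=\mathcal J\Omega:=\Omega\,(x_2,-x_1,0).\tag{4}$$

Direct computation gives $\nabla\cdot u=0$, $\nabla\times u=\omega$, and
$$(\omega\cdot\nabla)u=\mathcal J(V\Omega),\qquad(u\cdot\nabla)\omega=\mathcal J(u\cdot\nabla\Omega+V\Omega),\qquad\Delta_3\mathcal J=\mathcal J\Delta_5.$$
The last identity passes to the heat semigroups, and by subordination to fractional powers. Fields of the form $\mathcal Jf$ are divergence-free. So (2) holds, with no projection needed, if

$$\partial_t\Omega+(-\Delta_5)^\gamma\Omega+\lambda\big(V\,Y\cdot\nabla_Y\Omega-(2\Psi+Y\cdot\nabla_Y\Psi)\partial_Z\Omega\big)=(1-\lambda)V\Omega.\tag{5}$$

## 3. Similarity variables and norms

Set
$$\tau=-\log s\in[\tau_0,\infty),\qquad\xi=(y,z)=(Y/s^a,Z/s^b),\qquad\varepsilon=s^{b-a},$$
where $\tau_0=-\log T\ge0$ will be large. Define
$$\Lambda=a\,y\cdot\nabla_y+b\,z\partial_z,\qquad\Delta_\varepsilon=\varepsilon^2\Delta_y+\partial_z^2,\qquad\mathcal D=-e^{-(1-2\gamma b)\tau}(-\Delta_\varepsilon)^\gamma.$$
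Write $\xi_h=(e^{-ah}y,e^{-bh}z)$. For a multi-index $\alpha=(\alpha_y,\alpha_z)$, put $c_\alpha=a|\alpha_y|+b\alpha_z$.

Implicit constants may depend on $\gamma,m,n$ and on the index $k$ of a norm. They never depend on $\tau_0$ or on small $\lambda$.

### 3.1. The profile

Let
$$D=1+|y|^{2m}+z^{2n},\qquad\bar v=\frac1{\kappa D},\qquad E=y\cdot\nabla_y-2z\partial_z,\qquad q=2-\frac{2\Lambda D}{D}.$$
From $\Lambda D=D-1-\theta ED$ we obtain

$$\bar v+\Lambda\bar v=\kappa\bar v^2-\theta E\bar v,\qquad q=\frac{2+2\theta ED}D,\qquad\bar v-q=\theta\,\frac{3-2ED}D.\tag{6}$$

Give the monomial $\xi^\alpha$ the weighted degree $|\alpha_y|/(2m)+\alpha_z/(2n)$. Call it *low* if this is at most $1$, and *high* otherwise. A high monomial has weighted degree at least $1+\frac1{2mn}=1+5\delta$.

A *low polynomial* is a linear combination of low monomials. Every low polynomial is $O(D)$, and $D$ and $ED$ are low. Let $\Pi f$ be the low part of the Taylor series of $f$ at $0$. Fix a norm $|\cdot|$ on the finite-dimensional space of low polynomials. High monomials span an ideal, so $\Pi(fg)=\Pi(\Pi f\,\Pi g)$.

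Put $N=6m$. We take $|\lambda|$ small enough that

$$a\ge\frac1{3m},\qquad b-a\ge4\delta,\qquad1-2\gamma b\ge2\delta,\qquad1-a-2b\ge\frac14+\sup\Big|q-\frac2D\Big|,\tag{7}$$

and, for $|\alpha|\le N$,

$$c_\alpha\le1+\tfrac\delta2\ \text{ if }\xi^\alpha\text{ is low},\qquad c_\alpha\ge1+2\delta\ \text{ if }\xi^\alpha\text{ is high}.\tag{8}$$

All these inequalities are strict at $\lambda=0$, because $m>n\ge2\gamma\ge2$. In particular, $\varepsilon^{1/2}\le e^{-2\delta\tau}$.

### 3.2. Analytic norms

Every derivative of $D$ is $O(D)$. So we can fix $\sigma\in(0,1)$ such that $|D(\xi+\zeta)|\ge D(\xi)/2$ whenever $\xi\in\mathbb R^5$, $\zeta\in\mathbb C^5$ and $\max_i|\zeta_i|\le2\sigma$.

For a positive weight $W(\xi,\tau)$ and an integer $k\ge0$, define
$$[f]_{k,W}=\sum_{\alpha\in\mathbb N_0^5}(1+|\alpha|)^k\frac{\sigma^{|\alpha|}}{\alpha!}\ \sup_{\xi,\ \tau\ge\tau_0}\frac{|\partial_\xi^\alpha f|}{W}.$$
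The supremum in time is inside the sum. The Leibniz rule and a shift of index give

$$[fg]_{k,WW'}\le[f]_{k,W}[g]_{k,W'},\qquad[\nabla f]_{k,W}\lesssim[f]_{k+1,W}.\tag{9}$$

Likewise, the terms of $[f]_{k,W}$ with $\alpha_z\ge1$ sum to at most $2^k[f_z]_{k,W}$. When we integrate in $z$, only the terms with $\alpha_z=0$ therefore need a new estimate.

Cauchy's estimates give $[1/D]_{k,1/D}\lesssim1$. For a fixed low polynomial $p$, we have $[p]_{k,D}+[p_z]_{k,D/\langle z\rangle}\lesssim|p|$.

Call $w(\xi,\tau)$ *admissible* if it is radial in $y$, is even in $z$, tends to $0$ as $|z|\to\infty$, and has jointly continuous $\xi$-derivatives of all orders. For a positive function $\chi(\tau)$, put
$$\rho=\langle y\rangle^{-1}\langle z\rangle^{-3},\qquad\|w\|_{k,\chi}=[w_z]_{k,\chi\rho}.$$
Integration from $z=\pm\infty$ gives $[w]_{k,\chi\langle z\rangle\rho}\lesssim\|w\|_{k,\chi}$. In particular, any fixed derivative of $w$ is $O(\chi\|w\|_{0,\chi})$.

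Let $\rho_j=D^2\langle y\rangle^{-1}\langle z\rangle^{-2-j}$ for $j=0,1$. The preceding bounds and (9) yield

$$\|(p/D)w\|_{k,\chi}\lesssim|p|\,\|w\|_{k,\chi},\qquad\|w\|_{k,\chi}\asymp\sum_{j=0}^1[\partial_z^j(D^2w)]_{k,\chi\rho_j}.\tag{10}$$

Since $\langle y\rangle\langle z\rangle^2\lesssim D$, we have $\|1/D\|_{k,1}\lesssim1$. Thus $\|\bar v\|_{k,1}+\|E\bar v\|_{k,1}\lesssim1$ and $\|p/D^2\|_{k,1}\lesssim|p|$.

Finally, set $\eta(\tau)=|\lambda|+e^{-\delta\tau}$ and $\eta_0=\eta(\tau_0)$. Let $X_k$ be the Banach space of admissible functions with norm
$$\|w\|_{X_k}=\|w\|_{k,\eta}+\sup_{\tau\ge\tau_0}e^{\delta\tau}|\Pi w(\tau)|.$$
A perturbation in $X_k$ may stay of size $|\lambda|$, but its low Taylor coefficients must decay. We will use $\eta(\tau-h)\le e^{\delta h}\eta(\tau)$ for $h\ge0$.

### 3.3. Kernel bounds

The function $\langle y\rangle^{-1}$ is superharmonic on $\mathbb R^4$. Hence every finite radial measure $\nu$ on $\mathbb R^4$ satisfies

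$$|\nu|*\langle y\rangle^{-1}\le\|\nu\|\,\langle y\rangle^{-1}.\tag{11}$$

Fix an even integer $L\ge2\gamma+6$.

**Lemma 5.** For $0<\varepsilon,\ell\le1$, let $K$ be the convolution kernel of either
$$\exp\big(-\ell^{2\gamma}(-\Delta_\varepsilon)^\gamma\big)\qquad\text{or}\qquad(-\Delta_\varepsilon)^\gamma(1-\Delta_\varepsilon)^{-L/2}.$$
Then $\|K\|_{L^1}\lesssim1$ and $|K|*\rho\lesssim\rho$, uniformly in $\varepsilon$ and $\ell$.

*Proof.* First let $\varepsilon=\ell=1$. Up to a Schwartz function, each symbol has $\alpha$-th derivative $O(|\zeta|^{-|\alpha|}\min(|\zeta|^2,|\zeta|^{-6}))$. A dyadic decomposition gives
$$|K(\xi)|\lesssim\sum_{j\in\mathbb Z}2^{5j}\min(2^{2j},2^{-6j})\langle2^j\xi\rangle^{-8}\lesssim\langle\xi\rangle^{-7}.$$
In general $K$ is radial in $y$, and scaling gives $\int|K|\,dy\lesssim\ell^{-1}\langle z/\ell\rangle^{-3}$, with $\ell=1$ for the second operator. Apply (11) in $y$. The remaining convolution in $z$ is $O(\langle z\rangle^{-3})$, as one sees by splitting at $|z'|=|z|/2$. ∎

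Write $(-\Delta_\varepsilon)^\gamma=K*(1-\Delta_\varepsilon)^{L/2}$ and use (7) and (9). This gives

$$\|\mathcal Dw\|_{0,e^{-2\delta\tau}\chi}\lesssim\|w\|_{L,\chi},\qquad|\Pi\mathcal Dw(\tau)|\lesssim e^{-2\delta\tau}\chi(\tau)\|w\|_{0,\chi}.\tag{12}$$

The second estimate needs only the norm with $k=0$, because it involves finitely many derivatives.

## 4. The linear problem

Let $\mathcal L=\partial_\tau+1+\Lambda-\mathcal D-q$. We invert $\mathcal L$ first without $q$, then without $\mathcal D$, and then combine the two inverses.

**Lemma 6.** There is an operator $\mathcal G$, bounded from $X_k$ to $X_{k+1}$ for every $k$, such that $(\mathcal L+q)\mathcal GF=F$ and $(\mathcal GF)(\tau_0)=0$.

*Proof.* In the original variables, $(\mathcal L+q)w=0$ is the fractional heat equation for $s^{-1}w$. With $h=\tau-\tau'\ge0$, its propagator is
$$U(\tau,\tau')f(\xi)=e^{-h}(K*f)(\xi_h).$$
Here $K$ is the first kernel of Lemma 5, with $\varepsilon=\varepsilon(\tau')$ and $\ell^{2\gamma}=(e^{-\tau'}-e^{-\tau})e^{2\gamma b\tau'}\le1$.

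We have $\rho(\xi_h)\le e^{(a+3b)h}\rho(\xi)$. By (7), therefore,

$$\sup_\xi\frac{|\partial^\alpha\partial_zU(\tau,\tau')f|}\rho\le Ce^{-(1/4+a|\alpha|)h}\sup_\xi\frac{|\partial^\alpha\partial_zf|}\rho,\tag{13}$$

with $C$ independent of $\alpha$.

Define $w=\mathcal GF=\int_{\tau_0}^\tau U(\tau,\tau')F(\tau')\,d\tau'$. Since
$$\int_0^\infty e^{-(1/4-\delta+a|\alpha|)h}\,dh\lesssim(1+|\alpha|)^{-1},$$
we get $\|w\|_{k+1,\eta}\lesssim\|F\|_{k,\eta}$. For low $\xi^\alpha$, (12) gives
$$(\partial_\tau+1+c_\alpha)\,\partial^\alpha w(0,\tau)=\partial^\alpha(F+\mathcal Dw)(0,\tau)=O\big(e^{-\delta\tau}\|F\|_{X_0}\big).$$
Integrating from $\tau_0$ bounds $e^{\delta\tau}|\Pi w|$. ∎

**Lemma 7.** There is a bounded operator $\mathcal K$ on $X_L$ such that $(\mathcal L+\mathcal D)\mathcal KF=F$ and $D^2(\mathcal KF)(\tau_0)$ is a low polynomial.

*Proof.* By the definition of $q$,
$$(\partial_\tau+1+\Lambda-q)(g/D^2)=D^{-2}(\partial_\tau+\Lambda-1)g.$$
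Let $f=D^2F$ and $T_h\phi(\xi)=e^h\phi(\xi_h)$. Define $\mathcal KF=g/D^2$, where

$$g(\tau)=\int_{\tau_0}^\tau T_{\tau-\tau'}(1-\Pi)f(\tau')\,d\tau'-\int_\tau^\infty T_{\tau-\tau'}\Pi f(\tau')\,d\tau'.\tag{14}$$

The operator $T_h$ multiplies $\xi^\alpha$ by $e^{(1-c_\alpha)h}$. By (8), the second integral converges to a low polynomial of size $O(e^{-\delta\tau}\|F\|_{X_L})$. The first integral is annihilated by $\Pi$. This gives the equation, the form of $g(\tau_0)$, and the bound on $\Pi\mathcal KF$. It remains to estimate the first integral in the equivalent norm (10).

For $j=0,1$, we have $\Lambda\rho_j/\rho_j\ge2-q-a-(2+j)b$. The chain rule and (7) give, for $h\ge0$,

$$\frac{|\partial^\alpha\partial_z^jT_h\phi|}{\rho_j}(\xi)\le\exp\left(-\int_0^h\Big(\frac14+a|\alpha|-\frac2{D(\xi_{h'})}\Big)dh'\right)\frac{|\partial^\alpha\partial_z^j\phi|}{\rho_j}(\xi_h).\tag{15}$$

If $|\alpha|\ge N$, then $a|\alpha|\ge2$, so the exponential is at most $e^{-h/4}$.

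Now let $|\alpha|<N$ and $\Pi\phi=0$. The set $\Sigma=\{D\le16\}$ is compact, convex and invariant under $\xi\mapsto\xi_h$. The Taylor monomials of $\phi$ of degree less than $N$ are high, so $T_h$ multiplies each by at most $e^{-2\delta h}$. Derivatives of order $N$ acquire a factor at most $e^{-h}$. Taylor's formula gives

$$\|T_h\phi\|_{C^N(\Sigma)}\lesssim e^{-2\delta h}\|\phi\|_{C^N(\Sigma)}.\tag{16}$$

Given $\xi$ and $h$, let $h_1\in[0,h]$ be the first time at which $\xi_{h_1}\in\Sigma$. Put $h_1=h$ if there is none. Apply (15) to $T_{h_1}(T_{h-h_1}\phi)$. The exponential is at most $e^{-h_1/8}\le e^{-2\delta h_1}$. If $h_1<h$, apply (16) to $T_{h-h_1}\phi$. In either case,
$$\sup_\xi\frac{|\partial^\alpha\partial_z^jT_h\phi|}{\rho_j}\lesssim e^{-2\delta h}\sum_{|\beta|\le N}\sum_{i=0}^1\sup_\xi\frac{|\partial^\beta\partial_z^i\phi|}{\rho_i}.$$

Insert these bounds into (14) with $\phi=(1-\Pi)f(\tau')$. Use $\eta(\tau-h)\le e^{\delta h}\eta(\tau)$, integrate in $h$, and sum over $\alpha$. By (10), $\|\mathcal KF\|_{L,\eta}\lesssim\|F\|_{X_L}$. ∎

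**Proposition 8.** For large $\tau_0$ there is an operator $\mathcal R:X_0\to X_1$, bounded uniformly in $\lambda$ and $\tau_0$, such that $\mathcal L\mathcal RF=F$ and $D^2(\mathcal RF)(\tau_0)$ is a low polynomial.

*Proof.* By (6) and (10), multiplication by $q$ is bounded on each $X_k$. So $(q\mathcal G)^L:X_0\to X_L$ is bounded, and so is
$$\mathcal R_0=\mathcal G\sum_{j=0}^{L-1}(q\mathcal G)^j+\mathcal K(q\mathcal G)^L:X_0\to X_1.$$
Since $\mathcal L\mathcal G=I-q\mathcal G$ and $\mathcal L\mathcal K=I-\mathcal D\mathcal K$, the sum telescopes:
$$\mathcal L\mathcal R_0=I-\mathcal D\mathcal K(q\mathcal G)^L.$$
By (12), $\mathcal D:X_L\to X_0$ has norm $O(e^{-\delta\tau_0})$. For large $\tau_0$ we may therefore take $\mathcal R=\mathcal R_0\big(I-\mathcal D\mathcal K(q\mathcal G)^L\big)^{-1}$. Only the term with $\mathcal K$ contributes at $\tau=\tau_0$. ∎

## 5. The nonlinear terms

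Let $Q_h=e^{-h\sqrt{-\Delta_y}}$ be the Poisson semigroup on $\mathbb R^4$. For admissible $v$, define
$$V_\varepsilon[v](\cdot,z)=\frac12\int_{\mathbb R}\operatorname{sgn}(z-z')\,Q_{\varepsilon|z-z'|}\,v_z(\cdot,z')\,dz',\qquad\Psi_\varepsilon[v]=\int_0^zV_\varepsilon[v]\,dz'.$$
These formulas also make sense for $\varepsilon=0$, and $V_0[v]=v$.

For $\varepsilon>0$, the kernel of $-\frac12\operatorname{sgn}(z)Q_{\varepsilon|z|}$ is the $z$-derivative of the fundamental solution of $-\Delta_\varepsilon$. Hence $\Delta_\varepsilon V_\varepsilon=v_{zz}$. So $\Delta_\varepsilon\Psi_\varepsilon-v_z$ is independent of $z$. It is also odd in $z$, and therefore

$$\Delta_\varepsilon\Psi_\varepsilon[v]=v_z.\tag{17}$$

**Lemma 9.** We have

$$[V_\varepsilon]_{k,\chi/\langle y\rangle}+[\Psi_\varepsilon]_{k,\chi/\langle y\rangle}\lesssim\|v\|_{k,\chi},\tag{18}$$

also for $\varepsilon=0$. Moreover,

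$$[V_\varepsilon-v]_{0,\varepsilon^{1/2}\chi}+[\Psi_\varepsilon-\Psi_0]_{0,\varepsilon^{1/2}\chi\langle z\rangle}\lesssim\|v\|_{1,\chi}.\tag{19}$$

*Proof.* The convolution defining $V_\varepsilon$ commutes with derivatives. Its bound in (18) follows from (11) and the integrability of $\langle z\rangle^{-3}$.

Since $v_z$ is odd, for $z\ge0$ we have
$$\Psi_\varepsilon(\cdot,z)=-\frac12\int_0^\infty\int_{|z-z'|}^{z+z'}Q_{\varepsilon h}\,v_z(\cdot,z')\,dh\,dz'.$$
The inner interval has length at most $2z'$, and $z'\langle z'\rangle^{-3}$ is integrable. This bounds the terms with $\alpha_z=0$ and proves (18).

For (19), the Poisson kernel has a finite moment of order $1/2$, so $\|Q_hf-f\|_\infty\lesssim h^{1/2}\|f\|_{C^1}$. Put $H(z)=\operatorname{sgn}(z)(Q_{\varepsilon|z|}-I)$. Then
$$\|(H(z-z')-H(z))f\|_\infty\lesssim(\varepsilon|z'|)^{1/2}\|f\|_{C^1}.$$
If $z-z'$ and $z$ have the same sign, this follows from the semigroup property. Otherwise both have modulus at most $|z'|$, and we bound the two terms separately.

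Since $\int\partial^\alpha v_z\,dz'=0$ for every $\alpha$,
$$\partial^\alpha(V_\varepsilon-v)(\cdot,z)=\frac12\int\big(H(z-z')-H(z)\big)\partial^\alpha v_z(\cdot,z')\,dz'.$$
The function $|z'|^{1/2}\langle z'\rangle^{-3}$ is integrable. Summing over $\alpha$ and using (9) gives the first bound in (19). Integration in $z$ gives the second. ∎

For admissible $v,w$, write $V=V_\varepsilon[v]$ and $\Psi=\Psi_\varepsilon[v]$. Define admissible functions $B_\varepsilon(v,w)$ and $A_\varepsilon(v,w)$ by
$$\partial_zB_\varepsilon=Vw_z,\qquad\partial_zA_\varepsilon=-Vw_z-V\,y\cdot\nabla_yw_z+(2\Psi+y\cdot\nabla_y\Psi)w_{zz}.$$
The right sides are odd and integrable in $z$, so their primitives vanishing at infinity are even. Differentiating in $z$ verifies that

$$B_0(v,v)=\tfrac12v^2,\qquad A_0(v,v)=-\tfrac32v^2-v\,y\cdot\nabla_yv+\big((2+y\cdot\nabla_y)\mathcal Mv\big)\,zv_z,\tag{20}$$

where $\mathcal Mv=z^{-1}\int_0^zv\,dz'$.

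**Lemma 10.** Suppose $\|v\|_{1,\chi}\le1$ and $\|w\|_{1,\chi'}\le1$. Then

$$\|B_\varepsilon(v,w)\|_{0,\chi\chi'}+\|A_\varepsilon(v,w)\|_{0,\chi\chi'}\lesssim1,\tag{21}$$

also for $\varepsilon=0$. Moreover,

$$\|(B_\varepsilon-B_0)(v,w)\|_{0,\varepsilon^{1/2}\chi\chi'}\lesssim1,\qquad|\Pi(A_\varepsilon-A_0)(v,w)|\lesssim\varepsilon^{1/2}\chi\chi'.\tag{22}$$

*Proof.* Estimate (21) follows from (9) and (18). The factor $y$ is absorbed by the weight $\langle y\rangle^{-1}$ in (18). The first bound in (22) follows from (9) and (19).

By (19), each derivative of order at most $2m$ of $\partial_z(A_\varepsilon-A_0)$ is $O(\varepsilon^{1/2}\chi\chi'\langle z\rangle^{-2})$ on the axis $y=0$. This bounds the low Taylor coefficients with $\alpha_z\ge1$. Integration over $z\in(0,\infty)$ bounds those with $\alpha_z=0$. ∎

## 6. Proof of Theorem 1

Set

$$\Omega(Y,Z,t)=-s^{-1-b}v_z(\xi,\tau),\qquad\Psi(Y,Z,t)=s^{b-1}\Psi_\varepsilon[v](\xi,\tau).\tag{23}$$

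By (17), $-\Delta_5\Psi=\Omega$. Substitution shows that (5) is a multiple of the $z$-derivative of

$$\partial_\tau v+v+\Lambda v=\mathcal Dv+B_\varepsilon(v,v)+\lambda A_\varepsilon(v,v).\tag{24}$$

### Step 1: solving (24)

Write $v=\bar v+w$. By (6) and (20), equation (24) becomes $\mathcal Lw=F(w):=F_1(w)+F_2(w)$, where
$$F_1(w)=\theta E\bar v+\tfrac32\lambda\bar v^2+\lambda A_0(v,v)+(\bar v-q)w+\tfrac12w^2,$$
$$F_2(w)=\mathcal D\bar v+(B_\varepsilon-B_0)(v,v)+\lambda(A_\varepsilon-A_0)(v,v).$$

The exponents $a,b$ were chosen to produce the following cancellation. Since $\theta=\lambda/\kappa$,
$$F_1(0)=-\lambda(\bar v-\kappa^{-1})\,y\cdot\nabla_y\bar v+\lambda\big((2+y\cdot\nabla_y)\mathcal M(\bar v-\kappa^{-1})\big)\,z\bar v_z.$$
In each product, both factors contain only Taylor monomials of weighted degree at least $1$. Hence $\Pi F_1(0)=0$.

By (10) and (21), both $F_1(0)$ and $\lambda(A_\varepsilon-A_0)(\bar v,\bar v)$ are $O(|\lambda|)$ in $\|\cdot\|_{0,1}$. By (12) and (22), the other two terms of $F(0)$ are bounded in $\|\cdot\|_{0,e^{-2\delta\tau}}$, and $|\Pi F_2(0)|\lesssim e^{-2\delta\tau}$. Therefore

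$$\|F(0)\|_{X_0}\lesssim1.\tag{25}$$

Let $w,w'$ lie in the closed ball of radius $R\ge1$ in $X_1$, and suppose $R\eta_0\le1$. Then $\bar v+w$ and $\bar v+w'$ are $O(1)$ in $\|\cdot\|_{1,1}$. Bilinearity, (6), (10) and Lemma 10 give
$$\|F(w)-F(w')\|_{0,\eta}\lesssim\big(|\lambda|+R\eta_0+e^{-2\delta\tau_0}\big)\|w-w'\|_{1,\eta},$$
$$|\Pi(F_2(w)-F_2(w'))|\lesssim e^{-2\delta\tau}\|w-w'\|_{1,\eta}.$$

The operators $y\cdot\nabla_y$, $z\partial_z$ and $\mathcal M$ multiply each monomial by a constant. By (20), $\Pi F_1(w)$ is thus a quadratic polynomial in $\Pi w$ alone, and its linear part is $O(|\lambda|)$. So
$$|\Pi(F_1(w)-F_1(w'))|\lesssim(|\lambda|+R\eta_0)\,|\Pi(w-w')|.$$
Together these estimates give

$$\|F(w)-F(w')\|_{X_0}\lesssim R\eta_0\,\|w-w'\|_{X_1}.\tag{26}$$

By (25) and Proposition 8, we can fix $R\ge1$, independent of $\lambda$ and $\tau_0$, with $\|\mathcal RF(0)\|_{X_1}\le R/2$. Then choose $\lambda_0$ small and $\tau_0$ large, so that $R\eta_0$ is small. By (26), the map $w\mapsto\mathcal RF(w)$ is a contraction of the ball of radius $R$ into itself.

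Its fixed point gives a classical solution of (24) with

$$\|v-\bar v\|_{X_1}\le R,\qquad v(\tau_0)=\frac1{\kappa D}+\frac p{D^2},\tag{27}$$

for some low polynomial $p$.

### Step 2: Sobolev regularity and finite energy

Define $u$ and $\omega$ by (23) and (4), with $T=e^{-\tau_0}$. Fix $T'<T$. By (18) and (27), the functions $u,\omega,V$ and all their spatial derivatives are bounded on $\mathbb R^3\times[0,T']$. By Section 2,

$$\partial_t\omega+(-\Delta)^\gamma\omega=V\omega-\lambda\,\partial_j(u_j\omega).\tag{28}$$

By (27), the initial vorticity is rational. Since $D\gtrsim\langle y\rangle^4\langle z\rangle^{4/3}$, it and all its derivatives are $O(\langle r\rangle^{-3}\langle x_3\rangle^{-4/3})$. So it lies in $L^1\cap H^k$ for all $k$.

Regard (28) as a linear equation with given coefficients $u$ and $V$. On each of $L^1$, $L^\infty$ and $H^k$, the semigroup $e^{-t(-\Delta)^\gamma}$ is bounded, and its gradient has norm $O(t^{-1/(2\gamma)})$. Duhamel iteration converges in all these spaces, and bounded solutions are unique. Hence $\omega\in C([0,T'];L^1\cap H^k)$ for all $k$.

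Since $L^1\cap L^2\subset\dot H^{-1}$, the field $\tilde u=\nabla\times(-\Delta)^{-1}\omega$ lies in $C([0,T'];H^k)$ for all $k$. The difference $u-\tilde u$ is bounded and harmonic, so it is constant in $x$. Under $x\mapsto-x$, the field $\omega$ is even, while $u$ and $\tilde u$ are odd. Thus $u=\tilde u$. By Lemma 4, we have a smooth solution of (1) on $[0,T)$.

### Step 3: asymptotics

By (19) and (27),
$$s\,u_r/r=V_\varepsilon[v]=\bar v+w+O(\varepsilon^{1/2})=\bar v+O(\eta)$$
uniformly in space. This is (3).

At the origin, $|w(0,\tau)|\lesssim|\Pi w|\lesssim e^{-\delta\tau}$. Also $\nabla u(0,t)=V(0,t)\operatorname{diag}(1,1,-2)$ by (4). This gives the limit of $sS(0,t)$.

Finally, $|\omega|=s^{a-1-b}|y||v_z|$, and $|y||v_z|\lesssim1$ everywhere. On the set $1\le|y|\le2$, $1\le z\le2$, we have $|v_z|\ge|\bar v_z|-R\eta_0\gtrsim1$. The corresponding region of $\mathbb R^3$ has volume comparable to $s^{2a+b}$. Therefore
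$$\|\omega\|_{L^\infty}\asymp s^{a-1-b},\qquad2\|S\|_{L^2}^2=\|\omega\|_{L^2}^2\gtrsim s^{4a-2-b}.$$
The last exponent is negative, since $a<b<1/2$. ∎

**Remark (other initial data).** Let $f$ be an admissible Schwartz function, independent of $\tau$, with $\|f\|_{1,1}\le e^{-\delta\tau_0}$. By (13), $w^\flat=U(\tau,\tau_0)f$ is $O(1)$ in $X_1$. After enlarging $R$ and shrinking $\eta_0$, the same contraction solves
$$w=w^\flat+\mathcal R\big(qw^\flat+F(w)\big).$$
So every such $f$ gives a blowup solution with $v(\tau_0)=\bar v+f+p/D^2$, where only the low polynomial $p$ has to be adjusted. For $(m,n)=(3,2)$, this means seven coefficients.

## 7. Proof of Theorem 3

In velocity form, the nonlinearity of (2) is a homogeneous Fourier multiplier of order zero applied to $u\otimes\omega$. The usual $H^1$ local theory for Navier–Stokes therefore applies. It gives a unique smooth solution, which continues as long as $\|u\|_{H^1}$ stays bounded. Since
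$$\frac d{dt}\|u\|_2^2\lesssim\|u\|_4^2\|\omega\|_2\lesssim\|u\|_2^{1/2}\|\omega\|_2^{5/2},$$
it suffices to bound $\|\omega\|_2$ on bounded time intervals.

By uniqueness, the solution keeps its symmetry under rotations about the axis and reflections in planes containing the axis. So it remains swirl-free, and $\omega=\mathcal J\Omega$. With $V=u_r/r$ and $z=x_3$,
$$\partial_t\Omega+\lambda u\cdot\nabla\Omega=\Omega_{rr}+\frac3r\Omega_r+\Omega_{zz}+(1-\lambda)V\Omega.$$

We use a weighted estimate, in the spirit of [11] and of the strong-convection result of Hou, Liu and Wang [17] for a different model. Put $\beta=1/\lambda\in(0,1]$. Multiply by $\Omega r^{3-2\beta}$ and integrate with respect to $dr\,dz$. On the right side, advection contributes $(\lambda-1)\iint V\Omega^2r^{3-2\beta}$, which cancels the stretching term. Thus
$$\frac12\frac d{dt}\iint\Omega^2r^{3-2\beta}=-\iint|\nabla\Omega|^2r^{3-2\beta}+\beta\iint\partial_r(\Omega^2)\,r^{2-2\beta}\le0.$$
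The last integral is nonpositive by integration by parts. Hence $\|r^{-\beta}\omega\|_{L^2(\mathbb R^3)}$ is nonincreasing. It is initially finite because $|\omega|/r\le|\nabla\omega|$.

Let $p=6(2-\beta)/(3-\beta)\in[3,4]$. We have $r^\beta|V|\le|u|^\beta|\nabla u|^{1-\beta}$. The Hölder, Calderón–Zygmund and Sobolev inequalities give
$$\begin{aligned}\frac12\frac d{dt}\|\omega\|_2^2+\|\nabla\omega\|_2^2=\int V|\omega|^2&\lesssim\|r^{-\beta}\omega\|_2\,\|u\|_6^\beta\,\|\omega\|_p^{2-\beta}\\&\lesssim\|r^{-\beta}\omega_0\|_2\,\|\omega\|_2^{\frac12+\beta}\,\|\nabla\omega\|_2^{\frac32-\beta}.\end{aligned}$$
By Young's inequality, $\frac d{dt}\|\omega\|_2^2\le C\|\omega\|_2^2$, with $C$ depending only on $u_0$ and $\lambda$. The solution is therefore global. ∎

## References

1. E. Miller, *On the interaction of strain and vorticity for solutions of the Navier–Stokes equation*, Pure Appl. Anal. 8 (2026), 247–270. Numbering follows arXiv:2407.02691.
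2. E. Miller, *Finite-time blowup for a Navier–Stokes model equation for the self-amplification of strain*, Anal. PDE 16 (2023), 997–1032.
3. E. Miller, *Finite-time blowup for the inviscid vortex stretching equation*, arXiv:2208.08974.
4. P. Constantin, *Note on loss of regularity for solutions of the 3-D incompressible Euler and related equations*, Comm. Math. Phys. 104 (1986).
5. H. Okamoto and K. Ohkitani, *On the role of the convection term in the equations of motion of incompressible fluid*, J. Phys. Soc. Japan 74 (2005), 2737–2742.
6. T. Y. Hou and Z. Lei, *On the stabilizing effect of convection in three-dimensional incompressible flows*, Comm. Pure Appl. Math. 62 (2009), 501–564.
7. T. Y. Hou, Z. Shi and S. Wang, arXiv:0912.1316; T. Y. Hou, Z. Lei, G. Luo, S. Wang and C. Zou, Arch. Ration. Mech. Anal. 212 (2014), 683–706.
8. T. M. Elgindi and I.-J. Jeong, *On the effects of advection and vortex stretching*, Arch. Ration. Mech. Anal. 235 (2020), 1763–1817.
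9. T. Y. Hou, X. Qin and X. Wang, *Exact blowup analysis for the weak-advection Hou–Li model*, arXiv:2606.26658.
10. J.-L. Lions, *Quelques méthodes de résolution des problèmes aux limites non linéaires*, Dunod, 1969.
11. O. A. Ladyzhenskaya, Zap. Nauchn. Sem. LOMI 7 (1968); M. R. Ukhovskii and V. I. Yudovich, J. Appl. Math. Mech. 32 (1968).
12. OpenAI, *Finite time blowup for Navier–Stokes*, manuscript, September 2026; Z. Lei and X. Ren, *A simplified proof of finite-time blowup of Navier–Stokes with smooth forcing*, arXiv:2611.41379.
13. L. Alpöge and T. Buckmaster, *Finite-time blow-up for the Navier–Stokes equations*, announcement, November 2026, as reported in Q. S. Zhang, arXiv:2611.26898, §4.
14. M. A. Herrero and J. J. L. Velázquez, *Flat blow-up in one-dimensional semilinear heat equations*, Differential Integral Equations 5 (1992), 973–997; J. Bricmont and A. Kupiainen, *Universality in blow-up for nonlinear heat equations*, Nonlinearity 7 (1994).
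15. C. Collot, T.-E. Ghoul and N. Masmoudi, *Singularity formation for Burgers equation with transverse viscosity*, arXiv:1803.07826.
16. M. Sammartino and R. E. Caflisch, *Zero viscosity limit for analytic solutions of the Navier–Stokes equation on a half-space, I*, Comm. Math. Phys. 192 (1998).
17. T. Y. Hou, P. Liu and F. Wang, *Global regularity for a family of 3D models of the axisymmetric Navier–Stokes equations*, Nonlinearity 31 (2018).
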